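# CM points, Hecke orbits and the Gauss point: a proof by torsion points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrero, Menares and Rivera-Letelier determined which sequences of CM points, and which sequences of Hecke orbits, converge to the Gauss point of the Berkovich $j$-line over $\mathbb C_p$. We give a short proof of both theorems, including the converse directions, from textbook facts about elliptic curves. The main tool is that the kernel of reduction modulo a fixed non-maximal proper ideal has bounded torsion. One argument covers ordinary and supersingular reduction and every prime $p$.

## 1. Introduction

Fix a prime $p$. Let $\mathcal O$ be the ring of integers of $\mathbb C_p$ and $k=\overline{\mathbb F}_p$ its residue field. On $\mathbb C_p$, and in particular on $\mathbb Z$, we write $|\cdot|$ and $v$ for the $p$-adic absolute value and valuation, with $|p|=1/p$ and $v(p)=1$.

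The Berkovich affine line is the set of multiplicative seminorms $|\cdot|_x$ on $\mathbb C_p[X]$ extending $|\cdot|$. It has the weakest topology making every map $x\mapsto|f|_x$ continuous. It contains $\mathbb C_p$ and the *Gauss point* $\xi$, defined by $|\sum a_iX^i|_\xi=\max|a_i|$. We identify isomorphism classes of elliptic curves over $\mathbb C_p$ with their $j$-invariants. Convergence of measures means weak convergence on the Berkovich line, tested against bounded continuous functions.

For a discriminant $D<0$, let $\Lambda_D$ be the finite nonempty set of curves with endomorphism ring $\mathbb Z[\frac{D+\sqrt D}{2}]$. Let $\mu_D$ be the uniform probability measure on $\Lambda_D$, and put
$$
|D|_{\rm ss}=\begin{cases}0&\text{if $p$ splits in }\mathbb Q(\sqrt D),\\ |D|&\text{otherwise.}\end{cases}
$$
Let $\sigma(n)$ and $\tau(n)$ be the sum and the number of the positive divisors of $n$. An elliptic curve $E/\mathbb C_p$ has $\sigma(n)$ subgroups of order $n$, and its $n$-th Hecke orbit defines the measure
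$$
\mu_{n,E}=\frac1{\sigma(n)}\sum_{C\subset E,\ \#C=n}\delta_{j(E/C)} .
$$

We prove the three main results of [HMR].

**Theorem A.** *Let $D_i\to-\infty$ be discriminants. Then $\mu_{D_i}\to\delta_\xi$ if and only if $|D_i|_{\rm ss}\to0$.*

**Corollary B.** *A disc of radius less than $1$ in the ordinary reduction locus contains only finitely many CM points.*

**Theorem C.** *If $E/\mathbb C_p$ has bad or ordinary reduction, then $\mu_{n,E}\to\delta_\xi$ as $n\to\infty$. If $E$ has supersingular reduction and $n_i\to\infty$, then $\mu_{n_i,E}\to\delta_\xi$ if and only if $|n_i|\to0$.*

### Previous proofs

Theorem C for bad reduction is due to Richard [Ri]. For good reduction there are two known approaches. Each treats the ordinary and supersingular loci by different theories.

*Canonical subgroups.* On the ordinary locus, [HMR] uses Deuring's lifting theorem, the Deligne–Tate expansion of the canonical branch of $T_p$, and the dynamics of that branch. On the supersingular locus it uses Katz–Lubin theory and a piecewise affine model of the correspondences $T_{p^m}$. It also uses Zhang's formula for Hecke images of CM points, Siegel's class number bound, and separate arguments for $p=2,3$. The recent convergence rates in [HMR2] build on these results.

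*Deformation theory.* As noted in [HMR], Corollary B follows from the description of CM points as roots of unity in Serre–Tate coordinates [dJN]. Disegni [Di] treats CM points whose $p$-conductor tends to infinity, on general Shimura curves. In level one his proof is a short deduction from the Serre–Tate theorem and Gross's theory of quasi-canonical liftings [Gr], which supplies the position of the CM points in the deformation space. Townsend [To] proves an analogue of Theorem C for curves in $X(1)^2$, using Serre–Tate coordinates on ordinary discs and the period map on supersingular ones.

### What is new

The theorems are known. The contribution is a proof for good reduction that uses none of the theories just listed and no lemma from those papers. The earlier proofs determine where CM points and isogenous curves lie in a residue disc. We avoid this by two observations.

1. **Convergence.** Modulo a suitable ideal, all curves in a disc of radius less than $1$ become one constant curve. A single integer $N$ kills the torsion in the kernel of this reduction. So the reduction of an isogeny over $k$ determines its kernel in characteristic zero up to a factor $N$. This bounds both the conductors of CM points in the disc and the mass of Hecke orbits there (§4).

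2. **Non-convergence.** In the remaining cases, all $p$-torsion points vanish modulo one fixed ideal. This forces $j^{p^2}\equiv j$ modulo that ideal, which keeps $j$ away from the Gauss point (§5).

Several ingredients are classical. Lemma 1 is a crude form of the usual bound for torsion in formal groups [S1, IV.6.1]. Lemma 2 is a case of Mumford's rigidity lemma. Their joint use is in the spirit of Drinfeld's rigidity argument [Ka, §1.1]. Lemma 6(a) is the usual proof that supersingular $j$-invariants lie in $\mathbb F_{p^2}$, run over a non-reduced ring. We prove all of these. For completeness, §6 includes the convergence criterion and the Tate curve computation, essentially as in [HMR] and [Ri].

## 2. Standard facts

For a curve over $\mathbb C_p$, we write $E[n]$ for the group of $\mathbb C_p$-points killed by $n$. Besides Tate's uniformization, we use the following facts.

**(F1) Good reduction.** If $|j(E)|\le1$, then $E$ has a Weierstrass equation over $\mathcal O$ with unit discriminant. We always use such a model, so $E(\mathbb C_p)=E(\mathcal O)$. Isogenous curves have the same reduction type. Isogenies extend to the models. (Apply [FC, I.2.7] over the normalization of a finitely generated subring of $\mathcal O$.) Reduction to $k$, written $E\mapsto\tilde E$ and $\phi\mapsto\tilde\phi$, preserves degrees.

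The points reducing to the origin are parametrized by $z=-x/y$ with $|z|<1$. On them, multiplication by $n$ is given by a series $[n](z)\in nz+z^2\mathcal O[[z]]$ [S1, IV and VII.2].

**(F2) Isogenies over an algebraically closed field.** An isogeny that kills the kernel of a separable isogeny factors through it [S1, III.4.11]. An elliptic curve has at most $24$ automorphisms. The endomorphism ring of an ordinary curve over $k$ is an imaginary quadratic order.

A supersingular curve has no point of order $p$. Hence an isogeny from it of degree $p^an_0$, with $p\nmid n_0$, is the Frobenius map $F^a$ followed by a separable isogeny of degree $n_0$ [S1, II.2.12 and V.3.1].

**(F3) Reduction type of CM curves.** A curve in $\Lambda_D$ has good reduction. The reduction is ordinary if and only if $p$ splits in $\mathbb Q(\sqrt D)$ [La, Ch. 5, §2 and Ch. 13, §4].

**(F4) Isogenies over a ring.** Over any ring, $[n]$ is finite locally free of degree $n^2$. Over an $\mathbb F_p$-algebra, $F^a\colon E\to E^{(p^a)}$ is finite locally free, and its kernel is the divisor $p^a(0)$. Each of these maps identifies its target with the quotient of $E$ by its kernel [KM, §§2.3, 2.4, 12.2].

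## 3. Three lemmas

Throughout, $s$ denotes a real number with $1/p\le s<1$. Put
$$R_s=\mathcal O/\{x:|x|\le s\}.$$
This is a local ring with residue field $k$, and every element of its maximal ideal is nilpotent. It is also a $k$-algebra, through $k=\mathbb Z_p^{\rm unr}/p\to R_s$.

For $E$ with good reduction, put
$$
K_s(E)=\ker\big(E(\mathcal O)\to E(R_s)\big)=\{P:\ P\text{ reduces to }0\text{ and }|z(P)|\le s\}.
$$
Every isogeny $E\to E'$ maps $K_s(E)$ into $K_s(E')$, since it is defined over $\mathcal O$.

**Lemma 1 (bounded torsion).** *Choose an integer $c\ge0$ with $s^{c+1}<1/p$. Then $N=p^c$ kills the torsion subgroup of $K_s(E)$, for every $E$ with good reduction.*

*Proof.* For $P\in K_s(E)$ and any prime $\ell$, (F1) gives
$$|z(\ell P)-\ell z(P)|\le|z(P)|^2. \tag{1}$$
If $0<|z(P)|<1/p$, then (1) gives $|z(\ell P)|=|\ell|\,|z(P)|$, which again lies in $(0,1/p)$. So such a point has infinite order.

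For any $P\in K_s(E)$, (1) also gives $|z(pP)|\le s|z(P)|$. Hence $|z(NP)|\le s^{c+1}<1/p$. If $P$ is torsion, it follows that $NP=0$. ∎

**Lemma 2 (rigidity).** *Two homomorphisms $A\to A'$ of elliptic curves over $R_s$ that agree over $k$ are equal.*

*Proof.* The scheme $A$ has the same underlying space as its special fibre. So the difference $f$ of the two maps sends this space to a single point, and factors through an affine open subset of $A'$. Since $\Gamma(A,\mathcal O_A)=R_s$, the map $f$ factors through $\operatorname{Spec}R_s$. As $f(0)=0$, we get $f=0$. ∎

A *small disc* is a set $B=\{x\in\mathbb C_p:|x-a|\le r\}$ with $a\in\mathcal O$ and $0<r<1$.

**Lemma 3 (a common model).** *For every small disc $B$ there are $s$ and an elliptic curve $e/k$ such that every $x\in B$ is the $j$-invariant of a model $E/\mathcal O$ with*
$$E\otimes_{\mathcal O}R_s=e\otimes_kR_s .$$

*Proof.* Choose Weierstrass equations $E_0$ and $E_1$ over $\mathcal O$, with unit discriminants and with $j$-invariants $a$ and $a+1$. Let $e=\tilde E_0$. Take $s\ge r^{1/12}$ so close to $1$ that each of the five coefficients of $E_0$ is within $s$ of an element of $\mathbb Z_p^{\rm unr}$. Then $E_0\otimes R_s=e\otimes_kR_s$.

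Form the equation $E_t=(1-t)E_0+tE_1$ coefficient by coefficient. Let $c_4(t)$ and $\Delta(t)$ be its usual invariants, so that $j=c_4^3/\Delta$. For $x\in B$, the polynomial $f(t)=c_4(t)^3-x\Delta(t)$ has degree at most $12$, and
$$|f(0)|=|a-x|\le r,\qquad |f(1)|=|a+1-x|=1 .$$
So $f$ is nonconstant, and its roots $t_i$ satisfy $\prod_i|t_i|/|1-t_i|\le r$. Some root $t$ therefore has $|t|/|1-t|\le r^{1/12}<1$. This forces $|t|<1$, so $|1-t|=1$ and $|t|\le s$.

Thus $E_t$ and $E_0$ are the same equation over $R_s$. In particular $\Delta(t)$ is a unit, and $f(t)=0$ says that $j(E_t)=x$. ∎

## 4. Leaving a small disc

In this section fix a small disc $B$. Take $s$ and $e$ from Lemma 3, and then $N$ from Lemma 1. Curves in $B$ are always given the models of Lemma 3.

**Proposition 4.** *Suppose that $\Lambda_D$ meets $B$.*

*(a) If $e$ is ordinary and $\operatorname{End}(e)$ has discriminant $D_e$, then $D$ divides $4N^2D_e$.*

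*(b) If $e$ is supersingular, then $v(D)\le2v(2N)+1$.*

*Proof.* Let $E\in\Lambda_D\cap B$ and let $\phi=\sqrt D\in\operatorname{End}(E)$. We claim that for every integer $n\ge1$,
$$\tilde\phi\in n\operatorname{End}(e)\quad\Longrightarrow\quad n\mid 2N. \tag{2}$$
Write $\tilde\phi=n\psi$. By base change, $\psi$ is an endomorphism of $e\otimes_kR_s=E\otimes R_s$. Lemma 2 gives $\phi=n\psi$ over $R_s$, so $\phi(E[n])\subset K_s(E)$. By Lemma 1, $N\phi$ kills $E[n]$, and so it factors through $[n]$. This means that $\frac Nn\sqrt D\in\mathbb Z[\frac{D+\sqrt D}2]$, which proves (2).

(a) Reduction embeds $\operatorname{End}(E)$ in the quadratic order $\operatorname{End}(e)$, with some index $f$. Then $D=f^2D_e$ and $\tilde\phi=\pm f\sqrt{D_e}$. By (2), $f\mid2N$.

(b) Let $b=\lfloor v(D)/2\rfloor$. The degree of $\tilde\phi$ is $-D$, so $\tilde\phi$ factors through $F^{2b}$ by (F2). Also by (F2), $[p^b]$ is $F^{2b}$ followed by an isomorphism. Hence $\tilde\phi\in p^b\operatorname{End}(e)$, and (2) gives $b\le v(2N)$. ∎

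Write $\operatorname{Hom}_n(\tilde E,e)$ for the set of isogenies $\tilde E\to e$ of degree $n$.

**Proposition 5.** *For every $E$ with good reduction and every $n\ge1$,*
$$\mu_{n,E}(B)\le N^4\,\frac{\#\operatorname{Hom}_n(\tilde E,e)}{\sigma(n)}. \tag{3}$$
*In particular:*

*(a) if $\tilde E$ is ordinary, then $\mu_{n,E}(B)=O(\tau(n)/n)$, with a constant depending only on $B$ and $\tilde E$;*

*(b) if $\tilde E$ is supersingular, then $\mu_{n,E}(B)\le24N^4|n|$.*

*Proof.* For each subgroup $C$ of order $n$ with $j(E/C)\in B$, choose a model $E_C$ of $E/C$ as in Lemma 3 and an isogeny $\phi_C\colon E\to E_C$ with kernel $C$. To prove (3), it suffices to show that each $\psi\in\operatorname{Hom}_n(\tilde E,e)$ equals $\tilde\phi_C$ for at most $N^4$ subgroups $C$.

Fix a $\psi$ that occurs. By Lemma 2, all the $\phi_C$ reducing to $\psi$ induce the same homomorphism
$$E(\mathcal O)\to E(R_s)\to e(R_s).$$
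Let $G$ be the torsion subgroup of its kernel. For each such $C$ we have $C\subset G$ and $\phi_C(G)\subset K_s(E_C)$. Lemma 1 then gives
$$NG\subset C\subset G .$$
In particular $G\subset E[nN]$, so $G$ and all its subgroups are generated by two elements. Thus $G/NG$ has at most $N^2$ elements and at most $N^4$ subgroups. Since $C$ is determined by the subgroup $C/NG$, this proves (3).

(a) We may assume that there is an isogeny $\eta\colon e\to\tilde E$, of degree $b$ say. Then $\psi\mapsto\eta\psi$ injects $\operatorname{Hom}_n(\tilde E,e)$ into the set of elements of norm $bn$ in the imaginary quadratic order $\operatorname{End}(\tilde E)$. The maximal order has at most $\tau(bn)$ ideals of norm $bn$ and at most $6$ units. So $\#\operatorname{Hom}_n(\tilde E,e)\le6\tau(b)\tau(n)$. Now use $\sigma(n)\ge n$.

(b) Write $n=p^mn_0$ with $p\nmid n_0$. By (F2), an element of $\operatorname{Hom}_n(\tilde E,e)$ is determined up to $\operatorname{Aut}(e)$ by a subgroup of order $n_0$ of $\tilde E^{(p^m)}$. So there are at most $24\sigma(n_0)$ of them. Finally, $\sigma(n_0)/\sigma(n)=1/\sigma(p^m)\le|n|$. ∎

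## 5. Staying away from the Gauss point

Put $S_s=\{x\in\mathcal O:|x^{p^2}-x|\le s\}$.

**Lemma 6.** *Let $E$ have supersingular reduction.*

*(a) If $E[p]\subset K_s(E)$, then $j(E)\in S_s$.*

*(b) If $m\ge1$ and $s=p^{-1/p^{2m}}$, then $K_s(E)$ contains a point of exact order $p^m$.*

*Proof.* Over $\mathcal O$, for every $m\ge0$, we have an equality of closed subschemes
$$\ker[p^m]=\sum_{P\in E[p^m]}(P), \tag{4}$$
where the right side is a sum of Cartier divisors. Indeed, both sides are flat over $\mathcal O$, so each is the closure of its generic fibre. The generic fibres agree because $\mathbb C_p$ has characteristic zero.

(a) Over $R_s$, every $P\in E[p]$ becomes the zero section. So (4) becomes $\ker[p]=p^2(0)=\ker F^2$. By (F4), the targets $E$ and $E^{(p^2)}$ of these two isogenies are isomorphic over $R_s$. Hence $j(E)=j(E)^{p^2}$ in $R_s$.

(b) Since $\tilde E$ is supersingular, every $P\in E[p^m]$ reduces to the origin. Near that point, the section $P$ is cut out by $z-z(P)$. So (4) gives
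$$[p^m](z)=u(z)\prod_{P\in E[p^m]}\big(z-z(P)\big),\qquad u\in\mathcal O[[z]]^\times .$$
Comparing coefficients of $z$ gives $\prod_{P\ne0}|z(P)|=p^{-m}$. Dividing by the same formula for $m-1$, we see that the product of $|z(P)|$ over the points of exact order $p^m$ is $1/p$. There are fewer than $p^{2m}$ such points, so one of them has $|z(P)|\le s$. ∎

**Proposition 7.** *Let $M\ge0$ be an integer.*

*(a) There is $s$ such that $\Lambda_D\subset S_s$ whenever $v(D)\le M$ and $p$ does not split in $\mathbb Q(\sqrt D)$.*

*(b) If $E$ has supersingular reduction, there is $s$ such that $\mu_{n,E}$ is supported on $S_s$ whenever $v(n)\le M$.*

*Proof.* (a) Put $m=M+3$ and $s=p^{-1/p^{2m}}$. Let $E\in\Lambda_D$; it has supersingular reduction by (F3). The group $H=K_s(E)\cap E[p^m]$ is stable under $\sqrt D$. By Lemma 6(b), it contains a point of order $p^m$.

Suppose that $H$ is cyclic. Then $\sqrt D$ acts on $H\cong\mathbb Z/p^m$ as an integer $b$, and $b^2\equiv D\pmod{p^m}$. So $b^2/D\in1+p^3\mathbb Z_p$, a set consisting of nonzero squares for every $p$. Thus $D$ is a square in $\mathbb Q_p$ and $p$ splits, a contradiction.

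So $H$ is a non-cyclic subgroup of $E[p^m]$, and therefore contains $E[p]$. By Lemma 6(a), $j(E)\in S_s$.

(b) The finitely many points of $E[p^{M+1}]$ all reduce to the origin, so they lie in $K_s(E)$ for some $s$. Let $\phi\colon E\to E'$ have degree $n$ with $v(n)\le M$.

Every $Q\in E'[p]$ is $\phi(P)$ for some $P$ of $p$-power order. Since $pP\in\ker\phi$, we have $npP=0$, and hence $P\in E[p^{M+1}]$. Therefore
$$E'[p]\subset\phi(K_s(E))\subset K_s(E').$$
By Lemma 6(a), $j(E')\in S_s$. ∎

## 6. Proofs of the theorems

**Lemma 8.** *Let $\mu_i$ be finitely supported probability measures on $\mathbb C_p$.*

*(a) Suppose that $\mu_i(B)\to0$ for every small disc $B$, and that $\mu_i(\{|x|\ge\rho\})\to0$ for every $\rho>1$. Then $\mu_i\to\delta_\xi$.*

*(b) If infinitely many $\mu_i$ are supported on the same set $S_s$, then $\mu_i\not\to\delta_\xi$.*

*Proof.* (a) Polynomials split into linear factors, and $|X-a|_\xi=\max(1,|a|)$. So every neighbourhood of $\xi$ contains a finite intersection of sets
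$$U=\{x:\ -\varepsilon<|X-a|_x-\max(1,|a|)<\varepsilon\},\qquad a\in\mathbb C_p,\quad 0<\varepsilon<1 .$$
Let $x\in\mathbb C_p\setminus U$. If $|a|\le1$, then $|x-a|\le1-\varepsilon$ or $|x|\ge1+\varepsilon$. If $|a|>1$, then $|x|\ge|a|$. In both cases the hypotheses give $\mu_i(U)\to1$. So the mass of every neighbourhood of $\xi$ tends to $1$, which implies $\mu_i\to\delta_\xi$.

(b) The bounded continuous function $x\mapsto\min(1,|X^{p^2}-X|_x)$ equals $1$ at $\xi$ and is at most $s$ on $S_s$. ∎

**Proof of Corollary B.** The disc lies in a small disc $B$ whose curve $e$ is ordinary. By Proposition 4(a), only finitely many of the finite sets $\Lambda_D$ meet $B$. ∎

**Proof of Theorem A.** Suppose that $|D_i|_{\rm ss}\to0$, and let $B$ be a small disc. If its curve $e$ is ordinary, only finitely many $\Lambda_D$ meet $B$, by Proposition 4(a). If $e$ is supersingular, then (F3) and Proposition 4(b) give a positive lower bound on $|D|_{\rm ss}$ for all $D$ such that $\Lambda_D$ meets $B$. In both cases $\Lambda_{D_i}\cap B=\emptyset$ for large $i$. Since $\Lambda_{D_i}\subset\mathcal O$, Lemma 8(a) gives $\mu_{D_i}\to\delta_\xi$.

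Suppose instead that $|D_i|_{\rm ss}\not\to0$. Then there is $M$ such that, for infinitely many $i$, we have $v(D_i)\le M$ and $p$ does not split in $\mathbb Q(\sqrt{D_i})$. By Proposition 7(a) and Lemma 8(b), $\mu_{D_i}\not\to\delta_\xi$. ∎

**Proof of Theorem C.** We use the elementary bound $\tau(n)=o(\sqrt n)$.

If $E$ has good reduction, every $\mu_{n,E}$ is supported on $\mathcal O$. Proposition 5 and Lemma 8(a) then give convergence in the ordinary case, and in the supersingular case when $|n_i|\to0$. If $E$ has supersingular reduction and $|n_i|\not\to0$, then $v(n_i)$ is bounded along a subsequence. By Proposition 7(b) and Lemma 8(b), $\mu_{n_i,E}\not\to\delta_\xi$.

If $E$ has bad reduction, it is a Tate curve $\mathbb C_p^\times/q^{\mathbb Z}$ with $|j(E)|=|q|^{-1}>1$ [S2, Ch. V]. Its $\sigma(n)$ subgroups of order $n$ are the kernels of the isogenies
$$\mathbb C_p^\times/q^{\mathbb Z}\to\mathbb C_p^\times/w^{\mathbb Z},\qquad u\mapsto u^{n/d},$$
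where $d\mid n$ and $w^d=q^{n/d}$. So each divisor $d$ contributes $d$ quotients, all with $|j|=|j(E)|^{n/d^2}>1$. None of them lies in a small disc.

For $\rho>1$, the inequality $|j|\ge\rho$ forces $d\le\gamma\sqrt n$, where $\gamma=(\log|j(E)|/\log\rho)^{1/2}$. Hence
$$\mu_{n,E}(\{|x|\ge\rho\})\le\frac{\gamma\sqrt n\,\tau(n)}{\sigma(n)}\le\frac{\gamma\,\tau(n)}{\sqrt n}\longrightarrow0 ,$$
and Lemma 8(a) gives $\mu_{n,E}\to\delta_\xi$. ∎
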